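\documentclass[12pt,a4paper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{enumitem}
\setlist{itemsep=2pt,topsep=3pt,parsep=0pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\True}{\mathsf{True}}
\newcommand{\False}{\mathsf{False}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\signed}[1]{\mathtt{signed}_{#1}}
\newcommand{\offered}[1]{\mathtt{offered}_{#1}}
\newcommand{\content}[1]{\mathtt{content}_{#1}}
\newcommand{\proofstep}[1]{\medskip\noindent\underline{#1:}}

\title{Past the First Infinity:\\ \Large Scaling Economic Theories with Well-Ordered Choices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Scaling Lemma of Gonczarowski, Kominers, and Shorrer carries theorems from finite to infinite models, provided that they can be expressed by finite logical formulae. We extend it to descriptions that contain choices from infinite well-ordered sets. We characterize the dependency structures on which the extension is valid: any two such choices must be separated by finitely many Boolean variables. We then complete their strategy-proofness theorem for infinite marriage markets. Call a well-ordered preference list \emph{long} if some entry has infinitely many predecessors. The man-optimal stable mechanism is strategy-proof if and only if at most one man may have a long list. Some stable mechanism is strategy-proof if and only if at most one man, or no woman, may have a long list. The positive result for the man-optimal mechanism extends to finite coalitions and to matching with contracts.
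\end{abstract}

\section{Introduction}

A theorem about finite economies is more convincing if it also holds in infinite ones, because it then cannot rest on there being a last agent or a last round. \citet{GKS}, henceforth GKS, give a general tool for making this passage. Their Scaling Lemma (Lemma~2.2 there) applies to problems that are described by a collection of finite propositional formulae. The finiteness of each formula is a real restriction:
\begin{itemize}
\item The statement that an agent takes one of infinitely many options is an infinite disjunction. GKS identify such disjunctions as a principal obstacle to their method.
\item In matching, their method covers only \emph{short} preference lists, in which each entry has finitely many predecessors. A candidate who ranks infinitely many jobs in her own field above one acceptable job outside it has a \emph{long} list. Man-optimal stable matchings exist for all well-ordered lists \citep{Fleiner}, but the incentive theorems of \citet{Jagadeesan}, GKS (Theorem~4.12), and \citet{Choi} require every list on both sides to be short.
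\end{itemize}

In this paper we admit choices from arbitrary well-ordered sets and determine how far scaling then reaches.
\begin{itemize}
\item \textbf{A stronger Scaling Lemma, with a converse.} We add to the language variables with well-ordered ranges, which we call \emph{selectors}. Scaling remains valid whenever any two selectors are separated by finitely many Boolean variables, with no bound on the number of selectors or on their ranges. Every dependency graph that violates this condition carries a counterexample (Theorem~\ref{thm:main}). The lemma of GKS is the case with no selectors.
\item \textbf{Strategy-proofness with contracts and long lists.} We scale the group strategy-proofness theorem of \citet{HK} to finite coalitions in infinite markets with contracts. Hospitals' rankings may have any well-ordered type. One doctor may have a long list, and so may any number of doctors who are pairwise finitely separated (Theorem~\ref{thm:contracts}).
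\item \textbf{The exact boundary in marriage markets.} One might expect strategy-proofness on the whole well-ordered domain. This is false, and it is false for every stable mechanism. Theorem~\ref{thm:trichotomy} gives the full picture:
\end{itemize}
\begin{center}\small
\begin{tabular}{l|c|c}
Who may have a long list & Man-optimal mechanism & Some stable mechanism\\
 & is strategy-proof & is strategy-proof\\ \hline
At most one man; any set of women & yes & yes\\
Two or more men; no woman & no & yes\\
Two or more men; some woman & no & no
\end{tabular}
\end{center}

\subsection{Technique}

In a finite submarket, an agent chooses among the options that the submarket contains. Our finite-subset property reflects this: a finite set of formulae must be satisfiable with each selector taking a value that those formulae name, or one of finitely many defaults.

Suppose that a description with one selector has no model. By compactness, each value of the selector is ruled out by finitely many formulae. These may name further values, which must be ruled out in turn. The new values are always smaller, so the process ends, and the finite-subset property fails. With two selectors the process need not end, since ruling out a value of one may name ever larger values of the other. Finite separation prevents this, and most of our proof is devoted to coordinating infinitely many separated selectors.

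The same threshold appears in matching. In a finite market, a chain of rejections has one displaced man at each moment. An infinite chain can displace two men infinitely often, and both are then free when it is over. If both have further choices, one of them can lose a partner to a rival whom his own proposals set free.

\subsection{Paper Outline}

Section~\ref{sec:framework} states the scaling theorem and proves its positive direction. Section~\ref{sec:matching} treats matching and uses only the statement of that theorem. Section~\ref{sec:non} proves the converse direction. Section~\ref{sec:lit} discusses earlier work, and Section~\ref{sec:disc} concludes. We use the Axiom of Choice throughout.

\section{Framework}\label{sec:framework}

\subsection{Logical Preliminaries: Selectors and Guards}

Let $V$ be a set of Boolean variables and let $S$ be a disjoint set of \emph{selectors}. Each selector $s$ has a well-ordered \emph{range} $\Lambda_s$ and a nonempty finite set of \emph{defaults} in $\Lambda_s$. A \emph{test} on $s$ is one of the statements
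\[
s=\beta,\qquad s\ge\beta,\qquad s>\beta\qquad\qquad(\beta\in\Lambda_s).
\]
We say that the test \emph{names} the value $\beta$ of $s$. A \emph{guarded formula} has the form $\gamma\to\psi$, where the \emph{guard} $\gamma$ is a finite conjunction of tests and $\psi$ is a finite propositional formula over $V$ and the constants $\True,\False$. The guard may be empty, so ordinary formulae are included. A \emph{system} is a set $\Phi$ of guarded formulae, together with the ranges and defaults. A \emph{model} of $\Phi$ is an assignment to all variables, Boolean and selector, that satisfies all its formulae. Thus each selector carries with it the possibly infinite disjunction $\bigvee_{\alpha\in\Lambda_s}(s=\alpha)$.

A \emph{named model} of a finite set $\Psi\subseteq\Phi$ is an assignment to the variables of $\Psi$ that satisfies $\Psi$ and gives each selector either a default or a value of it that is named in $\Psi$. The system $\Phi$ is \emph{finitely consistent} if each of its finite subsets has a named model.\footnote{Some restriction on the values is unavoidable. If $\Lambda_s=\mathbb{N}$, the formulae $(s=n)\to\False$ have no common model, although any finitely many of them do.}

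The \emph{dependency graph} of $\Phi$ has vertex set $V\cup S$, and two variables are adjacent if they occur in a common formula. A graph on $V\cup S$ is \emph{separated} if, for any two distinct selectors, some finite subset of $V$ meets every path between them. A system is separated if its dependency graph is. In particular, every system with at most one selector is separated.

We give $\Omega=\{\True,\False\}^V$ the product topology, in which it is compact. This is the topological form of the Compactness Theorem used by GKS.

\subsection{A Scaling Theorem for Well-Ordered Choices}

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a graph on $V\cup S$, of any cardinality. The following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Gamma$ is separated.
\item Every finitely consistent system whose dependency graph is a subgraph of $\Gamma$ has a model.
\end{enumerate}
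If \textup{(a)} fails, then \textup{(b)} fails for a system whose ranges have order type at most $\omega+1$.
\end{theorem}

To put this in the terms of GKS, let $\mathcal{P}$ be a set of problems. A \emph{guarded description} gives each $P\in\mathcal{P}$ a system $\Phi_P$ that has a model exactly when $P$ has a solution. Say that $P$ has the \emph{finite-subset property} if each finite $\Psi\subseteq\Phi_P$ is contained in $\Phi_{P'}$ for some solvable $P'\in\mathcal{P}$, where in $\Phi_{P'}$ each selector of $\Psi$ ranges over just its defaults in $\Phi_P$ and its values named in $\Psi$, in their original order. A model of $\Phi_{P'}$ restricts to a named model of $\Psi$, so Theorem~\ref{thm:main} gives:

\begin{corollary}[Scaling Lemma with well-ordered choices]
If $P$ has the finite-subset property and $\Phi_P$ is separated, then $P$ has a solution.
\end{corollary}

When $S=\emptyset$, both the hypothesis and the conclusion are those of the Scaling Lemma of GKS.

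\subsection{Proof that Separation Suffices}

Let $\Phi$ be separated and finitely consistent, with dependency graph $\Gamma$. No two selectors are adjacent, so each formula contains at most one selector. Let $\Omega_0\subseteq\Omega$ be the closed set of assignments that satisfy all formulae with no selector. Let $\Phi_s$ be the set of formulae containing $s$, and let
\[
U_s=\{x\in\Omega:\text{no value of $s$ satisfies $\Phi_s$ together with $x$}\}.
\]
Whether $x\in U_s$ depends only on the values of $x$ at the neighbors of $s$. The system has a model exactly when $\Omega_0\not\subseteq\bigcup_sU_s$. The sets $U_s$ need not be open, so compactness does not apply directly.

For $T\subseteq S$, call a set $A\subseteq\Omega$ \emph{$T$-covered} if $A\subseteq\bigcup_{s\in T}K_s$ for some \emph{closed} sets $K_s\subseteq U_s$. A finite union of $T$-covered sets is $T$-covered. Also, if each $A_i$ is $T_i$-covered and the $T_i$ are pairwise disjoint, then $\bigcup_iA_i$ is $(\bigcup_iT_i)$-covered.

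\begin{lemma}\label{lem:cover}
$\Omega_0$ is not $S$-covered.
\end{lemma}

\begin{proof}
Suppose that closed sets $K_s\subseteq U_s$ cover $\Omega_0$. Fix $s$ and $\alpha\in\Lambda_s$. No point of $K_s$ satisfies the conclusions of all formulae in $\Phi_s$ whose guards hold at $s=\alpha$. By compactness, the same is true of a finite set $\Psi_{s,\alpha}$ of these formulae. A test that holds at $\alpha$ names a value at most $\alpha$. Hence $\Psi_{s,\alpha}$ names only values at most $\alpha$.

Let $E$ be the smallest subset of $\Lambda_s$ that contains the defaults and, with each $\alpha$, the values named in $\Psi_{s,\alpha}$. By induction on $\alpha$, the closure of a single value $\alpha$ is finite: it consists of $\alpha$ and the closures of finitely many smaller values. So $E$ and $\Psi_s=\bigcup_{\alpha\in E}\Psi_{s,\alpha}$ are finite. A named model of $\Psi_s$ gives $s$ a value in $E$. Therefore $K_s$ lies in the open set
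\[
O_s=\{x\in\Omega:\text{no named model of $\Psi_s$ agrees with $x$}\}.
\]
The sets $O_s$, together with the open sets on which individual selector-free formulae fail, cover $\Omega$. Take a finite subcover, and let $\Psi$ consist of the corresponding sets $\Psi_s$ and selector-free formulae. A selector $s$ occurs in $\Psi$ only within $\Psi_s$. So $\Psi$ has no named model, a contradiction.
\end{proof}

Since $\Omega_0$ is closed, this already proves the theorem for one selector. For the general case we divide the graph into parts with finite boundaries.

For a set $B$ of variables, let $N(B)$ be the set of variables outside $B$ with a neighbor in $B$. Call $B$ a \emph{region} if $N(B)$ is a finite subset of $V$. Finite unions and intersections of regions are regions. We use two facts about a region $B$ repeatedly: the variables of a formula either all miss $B$ or all lie in $B\cup N(B)$, and a selector outside $B$ has no neighbor in $B$. Two sets \emph{touch} if they intersect or are joined by an edge. A family of sets is \emph{scattered} if no two of its members touch.

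\begin{lemma}\label{lem:regions}
Let $B$ be a region and let $v\in B$. There is a scattered family of regions contained in $B\setminus\{v\}$ that covers all selectors in $B\setminus\{v\}$.
\end{lemma}

\begin{proof}
If $v$ is Boolean, take the single region $B\setminus\{v\}$. Let $v$ be a selector. Call a connected region that does not contain $v$ a \emph{piece}. By separation, each selector $t\ne v$ lies in a piece. Let $P_t$ be the union of all pieces containing $t$. The union of two touching pieces is a piece, so any two of the sets $P_t$ are equal or do not touch.

We claim that $P_t$ is a countable union of pieces. If $Q\ni t$ is a piece, then $N(Q)$ separates $t$ from $v$, and so contains an inclusion-minimal separating set $Z$. The component of $t$ in $\Gamma-Z$ is a piece containing $Q$. It therefore suffices to count the minimal finite separating sets $Z\subseteq V$. For each finite $Z_0\subseteq V$ that does not separate, fix a path from $t$ to $v$ that avoids $Z_0$. Each minimal $Z$ is reached from $\emptyset$ by repeatedly adding a vertex of the path fixed for the current set. There are finitely many options at each step, which proves the claim.

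Write $P_t=\bigcup_nQ_n$ with each $Q_n$ a piece, and set
\[
Q_n'=Q_n\setminus\bigcup_{k<n}\bigl(Q_k\cup N(Q_k)\bigr).
\]
No two of the sets $Q_n'$ touch. They are regions, as $N(Q_n')\subseteq\bigcup_{k\le n}N(Q_k)$. They cover the selectors in $P_t$, as no $N(Q_k)$ contains a selector. Do this for each of the distinct sets $P_t$, and intersect the resulting regions with $B$.
\end{proof}

Call $x\in\Omega_0$ \emph{viable} on a region $B$ if the set
\[
[x]_B=\{y\in\Omega_0:y=x\text{ on }N(B)\}
\]
is not $(S\cap B)$-covered. This depends only on the values of $x$ on $N(B)$.

\begin{lemma}\label{lem:step}
Let $x$ be viable on a region $B$, and let $F\subseteq B$ be finite. There are $y\in\Omega_0$, equal to $x$ outside $B$, and a scattered family $\BB$ of regions contained in $B\setminus F$, such that $y$ is viable on every member of $\BB$ and $y\notin U_s$ for every selector $s\in B\setminus\bigcup\BB$.
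\end{lemma}

\begin{proof}
First let $F=\{v\}$, and take $\BB$ from Lemma~\ref{lem:regions}. For $B'\in\BB$, let $A_{B'}$ be the set of points of $\Omega_0$ that are not viable on $B'$. It is a finite union of $(S\cap B')$-covered sets of the form $[y]_{B'}$. So it is $(S\cap B')$-covered and relatively open in $\Omega_0$. Hence
\[
K=[x]_B\setminus\bigcup_{B'\in\BB}A_{B'}
\]
is closed. The sets $S\cap B'$ are pairwise disjoint and omit $v$. If $K$ were empty, or if $v$ were a selector with $K\subseteq U_v$, then $[x]_B$ would be $(S\cap B)$-covered. So we can choose $y\in K$, with $y\notin U_v$ if $v$ is a selector.

Now reset $y$ to equal $x$ outside $B$. This changes nothing on $B\cup N(B)$. On the variables of any one formula, the new $y$ agrees with the old $y$ or with $x$, so it lies in $\Omega_0$. The other required properties depend only on values in $B\cup N(B)$.

For general $F$, start with $y=x$ and $\BB=\{B\}$, and treat the elements of $F$ in turn. If the current element lies in a member of the current family, apply the case just proved to that member and replace it by the resulting regions. Changes inside one member affect neither the boundary of another member nor the neighbors of a selector outside it.
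\end{proof}

Infinitely many applications of Lemma~\ref{lem:step} may leave a remainder with an infinite boundary. We arrange for that remainder to be finitely consistent again. Call a partial assignment $\sigma$ \emph{safe} if every finite $\Psi\subseteq\Phi$ has a satisfying assignment that agrees with $\sigma$ and gives each selector outside the domain of $\sigma$ a default or a value named in $\Psi$.

\begin{lemma}\label{lem:safe}
Every separated, finitely consistent system with at least one variable has a nonempty safe partial assignment.
\end{lemma}

\begin{proof}
Call a finite set $Z\subseteq V$ \emph{tight} if $Z\subseteq B\cup N(B)$ for every region $B$ that meets $Z$. Adding selector-free formulae, each with a tight set of variables, changes neither the regions nor their boundaries. It therefore preserves separation and tightness. By Zorn's Lemma, enlarge $\Phi$ by a maximal set of such formulae subject to finite consistency. An assignment that is safe for the enlarged system is safe for the original one. From now on, all notation refers to the enlarged system.

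\proofstep{Repeated refutations}
Let $z$ be an assignment to a finite set $Z\subseteq V$. A \emph{refutation} of $z$ is a finite set $\Psi\subseteq\Phi$ with the following properties. Its variables are $Z$ together with a nonempty connected set $I$ disjoint from $Z$, called its \emph{interior}. Every element of $Z$ has a neighbor in $I$. No named model of $\Psi$ extends $z$. We claim:
\begin{quote}
$(*)$ If $z$ has infinitely many refutations with pairwise disjoint interiors, then no point of $\Omega_0$ extends $z$.
\end{quote}
First, $Z$ is tight. Indeed, let a region $B$ meet $Z$. One of the interiors, $I$, misses the finite set $N(B)$. It contains a neighbor of an element of $B$ and is connected, so $I\subseteq B$. Hence $Z\subseteq B\cup N(B)$.

Second, adding the formula ``the variables in $Z$ do not take the values $z$'' preserves finite consistency. Given a finite $\Psi'\subseteq\Phi$, choose a refutation $\Psi$ whose interior misses the variables of $\Psi'$. The two sets share no selector, so a named model of $\Psi\cup\Psi'$ restricts to a named model of each. In particular, it does not extend $z$. By maximality the new formula is already in $\Phi$, which proves $(*)$.

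\proofstep{Construction}
We define points $x_n\in\Omega_0$ and scattered families $\BB_n$ of regions, with $x_n$ viable on each member of $\BB_n$. Let $\BB_0=\{V\cup S\}$. By Lemma~\ref{lem:cover}, $\Omega_0$ is nonempty and any $x_0\in\Omega_0$ will do.

In round $n$, choose a finite set $F_B\subseteq B$ for each $B\in\BB_n$ as follows. There are finitely many assignments to subsets of $N(B)$. For each one that has a refutation with interior in $B$, put the interior of one such refutation into $F_B$. In round $0$, also put in one arbitrary variable. Apply Lemma~\ref{lem:step} to $x_n$, $B$, and $F_B$, obtaining a point $y_B$ and a family of regions. Let $\BB_{n+1}$ be the union of these families. Let $x_{n+1}$ equal $y_B$ on each $B\in\BB_n$ and $x_n$ elsewhere. Since $\BB_n$ is scattered, $x_{n+1}=y_B$ on $B\cup N(B)$. So $x_{n+1}\in\Omega_0$, and it inherits the viability conclusions and the conclusions about the sets $U_s$ from each $y_B$.

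The sets $\bigcup\BB_n$ decrease. Let $B_\infty$ be their intersection, and let $x\in\Omega_0$ be a cluster point of $(x_n)$. Consider a selector $s\notin B_\infty$, and let $n$ be least with $s\notin\bigcup\BB_n$. Then $x_n\notin U_s$. The neighbors of $s$ also lie outside $\bigcup\BB_n$, so their values never change again, and $x\notin U_s$. Choose a value of $s$ that satisfies $\Phi_s$ with $x$. These values, together with $x$, define an assignment $\sigma$ to the variables outside $B_\infty$. It is nonempty by the choice made in round $0$.

\proofstep{Safety}
The assignment $\sigma$ satisfies every formula with no variable in $B_\infty$. The remaining formulae contain no selector outside $B_\infty$. Suppose that some finite set of formulae shows $\sigma$ to be unsafe. Discard those with no variable in $B_\infty$, and divide the others into the classes generated by sharing a variable in $B_\infty$. If each class had a named model agreeing with $\sigma$, we could combine these models. So some class has none.

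Let $I$ be the set of variables of that class in $B_\infty$, and let $Z$ be the set of its other variables. The class is a refutation of $z=x|_Z$ with interior $I$. As $I$ is connected, it lies in a single member $B_n$ of each $\BB_n$. For all large $n$, the set $Z$ misses $\bigcup\BB_n$, and so $Z\subseteq N(B_n)$. In each such round we chose a refutation of $z$ with interior in $\bigcup\BB_n\setminus\bigcup\BB_{n+1}$. These interiors are pairwise disjoint. Since $x\in\Omega_0$ extends $z$, this contradicts $(*)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, \textup{(a)} implies \textup{(b)}]
The empty assignment is safe by finite consistency. The union of a chain of safe assignments is safe, since each finite $\Psi$ has finitely many variables. By Zorn's Lemma there is a maximal safe $\sigma$.

Substitute $\sigma$ into $\Phi$: delete the formulae whose guards it makes false, erase the guards that it makes true, and replace assigned Boolean variables by constants. The resulting system on the unassigned variables is separated. Each formula has at most one selector, so no test on an unassigned selector is lost. Hence the new system is finitely consistent, because $\sigma$ is safe, and the union of $\sigma$ with any assignment that is safe for it is safe for $\Phi$. By Lemma~\ref{lem:safe} and maximality, there are no unassigned variables. A safe assignment to all variables is a model.
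\end{proof}

\section{Matching Theory}\label{sec:matching}

We first state the classification for marriage markets. We then prove its first part, in the more general setting of contracts, by applying Theorem~\ref{thm:main}. The subsequent subsections prove the other two parts.

\subsection{Stable Marriage: The Exact Domain of Strategy-Proofness}

Let $M$ be a set of men and $W$ a set of women. Each agent has a \emph{list}: a well-ordered set of acceptable partners, best first. Being unmatched, written $\emptyset$, ranks below the listed partners and above all others. A list is \emph{short} if its order type is at most $\omega$, and \emph{long} otherwise. A matching is \emph{stable} if all its pairs are mutually acceptable and no man and woman prefer each other to their assignments. There is always a \emph{man-optimal} stable matching, which every man weakly prefers to every other stable matching \citep{GS,Fleiner}.

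For $L\subseteq M\cup W$, let $\mathcal{D}_L$ be the set of profiles in which every agent outside $L$ has a short list. GKS work with $\mathcal{D}_\emptyset$. A \emph{stable mechanism} on $\mathcal{D}_L$ selects a stable matching at each profile. It is \emph{strategy-proof} if no man can strictly gain by changing his list within the domain. It is \emph{finitely group strategy-proof} if no nonempty finite set of men can all strictly gain by changing their lists.

\begin{theorem}\label{thm:trichotomy}
Let $M$ and $W$ be infinite, and consider mechanisms on $\mathcal{D}_L$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $|L\cap M|\le1$, the man-optimal stable mechanism is finitely group strategy-proof.
\item If $|L\cap M|\ge2$ and $L\cap W=\emptyset$, the man-optimal stable mechanism is not strategy-proof, but another stable mechanism is finitely group strategy-proof.
\item If $|L\cap M|\ge2$ and $L\cap W\ne\emptyset$, no stable mechanism is strategy-proof.
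\end{enumerate}
\end{theorem}

In the counterexamples, the long lists have order type $\omega+1$ and all other lists have at most three entries.

\subsection{Scaling with Long Lists: Matching with Contracts}

Let $D$, $H$, and $X$ be arbitrary sets of doctors, hospitals, and contracts. Each contract $x$ has a doctor $d(x)$ and a hospital $h(x)$. Each doctor $d$ has a well-ordered list of some of her contracts, which defines her preference $\succ_d$ as above. From any $Y\subseteq X$, hospital $h$ chooses a set $C_h(Y)$ of its own contracts in $Y$, with at most one per doctor. The choice depends only on its own contracts in $Y$. Write $C(Y)=\bigcup_hC_h(Y)$. We assume:
\begin{itemize}
\item \emph{Substitutability.} If $x\in Y\subseteq Y'$ and $x\in C_h(Y')$, then $x\in C_h(Y)$.
\item \emph{Irrelevance of rejected contracts (IRC).} If $C_h(Y')\subseteq Y\subseteq Y'$, then $C_h(Y)=C_h(Y')$.
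\item \emph{Law of aggregate demand.} If $Y\subseteq Y'$ are finite, then $|C_h(Y)|\le|C_h(Y')|$.
\item \emph{Finitary rejection.} If $x\in Y\setminus C(Y)$, then $x\notin C(A\cup\{x\})$ for some finite $A\subseteq Y$.
\end{itemize}
A hospital has \emph{finite capacity} if $C_h(Y)$ is always finite. For such a hospital, finitary rejection follows from IRC by taking $A=C_h(Y)$. A woman with any well-ordered list is a finite-capacity hospital satisfying all four conditions.

An \emph{allocation} $Y\subseteq X$ gives each doctor $d$ at most one contract $Y_d$; we write $Y_d=\emptyset$ if it gives her none. It is \emph{stable} if all its contracts are listed, $C(Y)=Y$, and there is no $x$ with $x\succ_{d(x)}Y_{d(x)}$ and $x\in C(Y\cup\{x\})$. Under substitutability and IRC, this is equivalent to the usual definition with blocking sets.

\begin{theorem}[\citealp{HK}]\label{thm:HK}
In a finite market satisfying the conditions above, no nonempty set of doctors can all strictly gain by misreporting to the doctor-optimal stable mechanism.\footnote{Hatfield and Kojima derive $C_h$ from a strict preference over sets. This loses nothing here. Order the sets fixed by $C_h$ by placing $A$ above $B$ when $C_h(A\cup B)=A$ \citep{Blair}, take a linear extension, and declare all other sets unacceptable. By IRC this preference induces $C_h$. See also \citet{AS}.}
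\end{theorem}

The \emph{market graph} has the doctors and hospitals as vertices and the listed contracts as edges.

\begin{theorem}\label{thm:contracts}
Suppose that, under the true lists, any two doctors with long lists can be disconnected in the market graph by deleting finitely many contracts and finitely many finite-capacity hospitals. Let $\mu$ be the doctor-optimal stable allocation. Let a nonempty finite set $T$ of doctors report arbitrary well-ordered lists, and let $Z$ be any allocation that is stable after this change. Then $\mu_d\succeq_dZ_d$ for some $d\in T$.
\end{theorem}

The hypothesis is vacuous when at most one doctor has a long list, so Theorem~\ref{thm:trichotomy}(i) follows. It also holds, for example, if the market is divided into any number of districts, each with one long list and finitely many listed contracts with the other districts.

We first recall the fixed-point construction of $\mu$ \citep{Fleiner,HM}, as the proof uses its stages. For a stable allocation $Y$, let $O[Y]$ be the set of listed contracts $x$ with $x\succeq_{d(x)}Y_{d(x)}$. Stability and substitutability give $C(O[Y])\subseteq Y$. So by IRC,
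\begin{equation}\label{eq:stable}
C(O[Y])=Y.
\end{equation}
For ordinals $t$, let $O_t$ be the set of listed contracts all of whose predecessors lie in $R_t$, where
\[
R_0=\emptyset,\qquad R_{t+1}=O_t\setminus C(O_t),\qquad R_t=\bigcup_{t'<t}R_{t'}\ \text{ at limits}.
\]
By substitutability these sets increase, so they stabilize at some $O^*$ and $R^*$. The set $\mu=C(O^*)=O^*\setminus R^*$ gives each doctor her first listed contract outside $R^*$, if there is one. It is stable by IRC. If $Y$ is stable and misses $R_t$, then $O_t\subseteq O[Y]$, so $Y$ misses $R_{t+1}$ by \eqref{eq:stable} and substitutability. Hence every stable allocation misses $R^*$, and $\mu$ is doctor-optimal.

\begin{proof}[Proof of Theorem~\ref{thm:contracts}]
Suppose that $Z_d\succ_d\mu_d$ for all $d\in T$. Then every contract in $Z$ is on its doctor's true list. Call a doctor short or long according to her true list. We build a separated, finitely consistent system with no model, contradicting Theorem~\ref{thm:main}.

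For $x\in R^*$, let $t(x)$ be the first $t$ with $x\in R_{t+1}$. Choose a finite set $A_x\subseteq O_{t(x)}$ of contracts of $h(x)$ with $x\notin C(A_x\cup\{x\})$. If $h(x)$ has finite capacity, take $A_x=C_{h(x)}(O_{t(x)})$.

For a finite-capacity hospital $h$, the set $E_h=\bigcup_tC_h(O_t)$ is finite. Otherwise there are $t_1<t_2<\cdots$ for which the sets $C_h(O_{t_n})$ are distinct. Let $O=\bigcup_nO_{t_n}$. The finite set $C_h(O)$ lies in $O_{t_n}$ for all large $n$, and for these $n$ IRC gives $C_h(O_{t_n})=C_h(O)$, a contradiction.

\proofstep{The system}
Each listed contract $x$ has Boolean variables $\offered{x}$ and $\signed{x}$. Each $d\in T$ has a Boolean variable $\content{d}$. Each long doctor $d$ has a selector $s_d$. Its range is her list followed by $\emptyset$, so better contracts are smaller, and its defaults are $Z_d$ and $\emptyset$. The formulae are:
\begin{enumerate}
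\item for each short $d$ and each $x$ on her list, $\offered{x}\vee\bigvee_{y\succ_dx}\signed{y}$;
\item for each long $d$ and each $x$ on her list, $(s_d\ge x)\to\offered{x}$ and $(s_d=x)\to\signed{x}$;
\item for each $x\in R^*$, $\lnot\bigl(\signed{x}\wedge\bigwedge_{y\in A_x}\offered{y}\bigr)$;
\item for each short $d\in T$, $\content{d}\to\bigvee_{y\succeq_dZ_d}\signed{y}$, and for each long $d\in T$, $(s_d>Z_d)\to\lnot\content{d}$;
\item $\bigvee_{d\in T}\content{d}$.
\end{enumerate}

\proofstep{No model}
Suppose that there is a model. We show by induction on $t(x)$ that $\signed{x}$ is false for all $x\in R^*$. Let $y\in A_x$. Each predecessor $y'$ of $y$ lies in $R_{t(x)}$, so $t(y')<t(x)$ and $\signed{y'}$ is false. If $d(y)$ is short, type~1 gives $\offered{y}$. If she is long, type~2 gives $s_{d(y)}\ge y$ and then $\offered{y}$. Type~3 now makes $\signed{x}$ false.

For $d\in T$, every $y\succeq_dZ_d$ is better than $\mu_d$ and so lies in $R^*$. By types~2 and~4, $\content{d}$ is false. This contradicts type~5.

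\proofstep{Separation}
Suppose that deleting the finite sets $X'\subseteq X$ and $H'\subseteq H$, as in the hypothesis, disconnects the long doctors $d$ and $d'$. From the dependency graph, delete all the $\mathtt{content}$ variables and the variables of the contracts in $X'\cup\bigcup_{h\in H'}E_h$. These are finitely many Boolean variables. Each remaining variable belongs to a doctor.

A formula of type~1, 2, or~4 involves just one doctor. A formula of type~3 for a hospital in $H'$ has at most one remaining variable. In a formula of type~3 for any other hospital, the doctors of the remaining variables are joined to that hospital by contracts outside $X'$. So a remaining path from $s_d$ to $s_{d'}$ would give a path from $d$ to $d'$ that avoids $X'$ and $H'$. There is no such path.

\proofstep{Finite consistency}
Let $\Psi$ be a finite set of the formulae. Let $F_0$ consist of the contracts of short doctors whose variables occur in $\Psi$, the contracts of long doctors that are \emph{named} in $\Psi$, and the contracts $Z_d$ for $d\in T$. Enlarge $F_0$ to a finite set $F$ by adding contracts of $Z$ as follows. For each $x\in F_0$, add $Z_{d(x)}$ unless it is $\emptyset$. If moreover $d(x)\notin T$ and $x\succ_{d(x)}Z_{d(x)}$, add a finite set $Z^x\subseteq Z$ with $x\notin C(Z^x\cup\{x\})$. Such a set exists by the stability of $Z$ and finitary rejection.

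Consider the finite market with contract set $F$ and the restricted lists. If each $d\in T$ lists only $Z_d$, then $Z\cap F$ is stable in this market. Indeed, $C(Z\cap F)=Z\cap F$ by substitutability. A blocking contract $x$ would lie in $F_0$ and satisfy $d(x)\notin T$ and $x\succ_{d(x)}Z_{d(x)}$, and it is rejected because $Z^x\subseteq Z\cap F$. So under these reports the doctor-optimal mechanism gives each $d\in T$ the contract $Z_d$.

Let $Y$ be the doctor-optimal stable allocation of the finite market under the true restricted lists. By Theorem~\ref{thm:HK}, $Y_{d_0}\succeq_{d_0}Z_{d_0}$ for some $d_0\in T$. Make $\signed{x}$ true exactly for $x\in Y$. Make $\offered{x}$ true exactly for those $x\in F$ with $x\succeq_{d(x)}Y_{d(x)}$. Make $\content{d}$ true exactly for $d=d_0$, and set $s_d=Y_d$.

The formulae of types~1 and~2 in $\Psi$ hold because their contracts lie in $F$. Types~4 and~5 hold by the choice of $d_0$. If a formula of type~3 failed, then \eqref{eq:stable} for the finite market and substitutability would give $x\in C(A_x\cup\{x\})$, contrary to the choice of $A_x$. Finally, every contract in $F$ of a long doctor $d$ is named in $\Psi$ or equals $Z_d$. So we have a named model of $\Psi$.
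\end{proof}

\subsection{Two Long Lists: A Profitable Manipulation}\label{sec:ladder}

We prove the negative half of Theorem~\ref{thm:trichotomy}(ii). Take distinct men $a,b\in L$, further men $c_1,c_2,\dots$, and women $u,w_1,w_2,\dots$. Here and below, all other agents have empty lists. Let $\ell_n=a$ for odd $n$ and $\ell_n=b$ for even $n$. The lists are as follows, with $c_0$ omitted:
\[
\begin{array}{rl@{\qquad\qquad}rl}
a:&w_1,w_3,w_5,\dots,u & w_n:&c_n,\ \ell_n,\ c_{n-1}\\
b:&w_2,w_4,w_6,\dots,u & u:&a,\ b\\
c_n:&w_{n+1},\ w_n
\end{array}
\]

Every stable matching pairs $c_n$ with $w_n$ for all $n$. Otherwise, let $n$ be the least exception. Since $w_n$ ranks $c_n$ first, he must be matched to $w_{n+1}$. The women whom $\ell_{n+1}$ ranks above $w_{n+1}$ are among $w_1,\dots,w_{n-1}$, and they are matched to $c_1,\dots,c_{n-1}$. So $\ell_{n+1}$ and $w_{n+1}$ block, a contradiction. It follows that $a$ is matched to $u$ and $b$ is unmatched.

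Now let $b$ list only $u$. The pairs $(a,w_1)$, $(b,u)$, and $(c_n,w_{n+1})$ are mutually acceptable and give every man his reported first choice. They therefore form the man-optimal stable matching, and $b$ has gained. This also shows that the separation hypothesis of Theorem~\ref{thm:contracts} cannot be dropped.

\subsection{Short Lists for Women: A Different Mechanism}\label{sec:other}

We prove the positive half of Theorem~\ref{thm:trichotomy}(ii). We use the theorem of \citet{DF} that, in a finite marriage market, no nonempty set of men can all strictly gain under the man-optimal stable mechanism.

Let all women's lists be short. Let $\mathcal{F}$ be the family of finite sets $F$ of pairs $(m,w)$, with $m$ on the list of $w$, such that $(m,w)\in F$ and $m'\succ_wm$ imply $(m',w)\in F$. This family is closed under finite unions and does not depend on the men's lists. By shortness, every pair with $m$ on the list of $w$ belongs to some member. Let $\mu_F$ be the man-optimal stable matching when only the pairs in $F$ are permitted.

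\proofstep{Definition of the mechanism}
If $F\subseteq F'$, every man weakly prefers $\mu_{F'}$ to $\mu_F$. This is a comparative static of \citet{GSo}, and we recall the argument. Run deferred acceptance on $F'$. Suppose that some pair of $\mu_F$ is rejected, and consider the first time this happens, say with $w$ rejecting $m$ for $m'$. Then $(m',w)\in F$. Since $m'$ has not been rejected by a partner in $\mu_F$, he prefers $w$ to $\mu_F(m')$. So $(m',w)$ blocks $\mu_F$, a contradiction.

As the list of $m$ is well-ordered, some $F_m\in\mathcal{F}$ gives him the best of the outcomes $\mu_F(m)$. Call this outcome $\varphi(m)$. Then $\mu_F(m)=\varphi(m)$ for all $F\supseteq F_m$.

\proofstep{Stability}
On any finite set of men, $\varphi$ agrees with $\mu_F$ for all sufficiently large $F$. So $\varphi$ is a matching of mutually acceptable pairs. Suppose that $w$ lists $m$ and $w\succ_m\varphi(m)$. Take $F\ni(m,w)$ so large that $\mu_F$ agrees with $\varphi$ on $m$ and on the finitely many men whom $w$ prefers to $m$. By the stability of $\mu_F$, one of those men is matched to $w$ in $\mu_F$, and hence in $\varphi$. So $(m,w)$ does not block $\varphi$.

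\proofstep{Incentives}
Suppose that a finite set of men all gain by misreporting. Take $F$ so large that $\mu_F$ agrees with $\varphi$ on these men at both profiles. They then all gain in the finite market $F$, contradicting \citet{DF}. This completes the proof of Theorem~\ref{thm:trichotomy}(ii).\qed

\subsection{Long Lists on Both Sides: An Impossibility}

We prove Theorem~\ref{thm:trichotomy}(iii). Take distinct men $a,b\in L$ and a woman $p\in L$. Take further men $e,f,c_1,c_2,\dots$ and women $u,v,w_1,w_2,\dots$. With $\ell_n$ as before, let $P^0$ be the profile
\[
\begin{array}{rl@{\qquad\qquad}rl}
a:&w_1,w_3,w_5,\dots,p & w_n:&c_n,\ \ell_n,\ c_{n-1}\\
b:&p,w_2,w_4,w_6,\dots,u & p:&a,e,b,c_1,c_2,c_3,\dots,f\\
c_n:&w_{n+1},\ p,\ w_n & u:&e,\ b\\
e:&v,\ p,\ u & v:&f,\ e\\
f:&p,\ v
\end{array}
\]
Obtain $P^1$ from $P^0$ by letting $b$ list only $u$. Obtain $P^2$ from $P^1$ by letting $f$ list only $p$. Obtain $P^{2,n}$ from $P^2$ by letting $c_n$ list only $w_{n+1}$. Suppose that $\varphi$ is a stable and strategy-proof mechanism.

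\proofstep{Step 1: $b$ is unmatched in $\varphi(P^0)$}
Since $b$ ranks $p$ first, she is matched to $a$, $e$, or $b$. If she is matched to $b$, then $f$ is matched to $v$, who ranks him first, and so $e$ and $p$ block. Hence $p$ is matched to $a$ or $e$. Neither $b$ nor any $c_n$ is then matched to $p$, so the least-exception argument of Section~\ref{sec:ladder} applies and pairs $c_n$ with $w_n$ for every $n$. It follows in turn that $a$ is matched to $p$, $f$ to $v$, and $e$ to $u$, since each of these women ranks that man first and he has no better option left. So $b$ is unmatched.

\proofstep{Step 2: $f$ is unmatched in $\varphi(P^2)$}
By Step~1 and strategy-proofness at $P^0$, man $b$ is unmatched in $\varphi(P^1)$. Stability then requires that $u$ be matched to $e$. As $e$ prefers $p$, she must be matched to $a$. So $f$ does not get his first choice $p$ at $P^1$. By strategy-proofness at $P^1$, he does not get her at $P^2$.

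\proofstep{Step 3: $c_n$ is matched to $w_{n+1}$ in $\varphi(P^{2,n})$}
In every stable matching at $P^2$ or $P^{2,n}$, man $e$ is matched to $v$, because $f$ no longer lists her. Also, $b$ is not matched to $p$ or to any $w_k$.

Consider $\varphi(P^{2,n})$. We first note that $a$ is matched to $w_1$ or to $p$. Indeed, if he is not matched to his first choice $w_1$, then she is matched to $c_1$, and so $n>1$. Man $c_1$ prefers $p$, and the only available man whom $p$ prefers to him is $a$.

So no $w_{k+1}$ with $k\ge1$ is matched to $a$ or $b$. Since $c_k$ ranks $w_{k+1}$ first, stability gives:
\begin{equation}\label{eq:prop}
\text{if $c_k$ is not matched to $w_{k+1}$, then $c_{k+1}$ is matched to $w_{k+1}$.}
\end{equation}
If the premise held for some $k<n$, repeated use of \eqref{eq:prop} would match $c_n$ to $w_n$, whom he does not list. Hence $c_k$ is matched to $w_{k+1}$ for all $k<n$. In particular $c_1$ is not matched to $w_1$ (if $n=1$, he does not list her), and so $a$ is.

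Now suppose that $c_n$ is not matched to $w_{n+1}$. By \eqref{eq:prop}, $c_{n+1}$ is matched to $w_{n+1}$, and he prefers $p$. None of $a,e,b,c_1,\dots,c_n$ is matched to $p$. So $c_{n+1}$ and $p$ block, a contradiction.

\proofstep{Step 4: the contradiction}
By Step~3 and strategy-proofness at $P^2$, every $c_n$ gets his first choice $w_{n+1}$ in $\varphi(P^2)$. Then $a$ is matched to $w_1$. As $e$ is matched to $v$ and $b$ does not list $p$, no man whom $p$ prefers to $f$ is matched to her. By Step~2, $f$ and $p$ block $\varphi(P^2)$.\qed

\subsection{Further Remarks and Limitations}

In finite markets, the man-optimal mechanism is the only stable mechanism that is strategy-proof for men \citep{AB}. This uniqueness fails already on the domain $\mathcal{D}_\emptyset$ of GKS. In the market of Section~\ref{sec:ladder}, let $a$ list only $w_1$ and $b$ only $u$. The man-optimal matching gives each man his first choice. If only the women $u,w_1,\dots,w_N$ are permitted, however, then $c_N$ is matched to $w_N$, and by downward induction $c_n$ is matched to $w_n$ for all $n\le N$. So the mechanism of Section~\ref{sec:other} matches every $c_n$ to $w_n$.

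The restriction to finite coalitions cannot be removed. This reflects the failure of weak Pareto optimality found by \citet{Choi}. For completeness, here is an example, with $k\ge1$ and $w_0'$ omitted:
\[
\begin{array}{rl@{\qquad\qquad}rl}
m_k:&w'_{k-1},\ w'_k,\ w_k & w_k:&m_k,\ m'_k\\
m'_k:&w_k,\ w'_k & w'_k:&m'_k,\ m_{k+1},\ m_k
\end{array}
\]
No stable matching pairs $m_k$ with $w_k'$, since $m_{k+1}$ would block. By induction on $k$, the only stable matching consists of the pairs $(m_k,w_k)$ and $(m_k',w_k')$. If every $m_k$ lists only $w_k'$ and every $m_k'$ lists only $w_k$, all men gain under every stable mechanism.

Finally, Theorem~\ref{thm:trichotomy} is a statement about domains. We do not claim that every individual market violating the hypothesis of Theorem~\ref{thm:contracts} is manipulable.

\section{Non-Applications}\label{sec:non}

The two restrictions on our language are needed even with one selector. If the range $\{0,-1,-2,\dots\}$ were allowed, the formulae $(s>n)\to\False$ would have no common model, although any finitely many are satisfied by the least value they name. If tests $s<n$ were allowed, the formulae $(s<n)\to\False$ over the range $\mathbb{N}$ would behave in the same way, using the greatest value named. We now show that separation is needed on every graph.

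\begin{proof}[Proof of Theorem~\ref{thm:main}, \textup{(b)} implies \textup{(a)}]
Suppose that no finite subset of $V$ separates a certain pair of selectors in $\Gamma$. Choose successively paths $Q_0,Q_1,\dots$ between them, no two sharing a Boolean vertex. (A path with no Boolean vertex may be repeated.) Traverse $Q_1$ forward, $Q_2$ backward, and so on, to obtain an infinite walk. Call a selector \emph{recurrent} if the walk visits it infinitely often.

Both ends of $Q_0$ are recurrent. So $Q_0$ has a subpath $Q$ that joins distinct recurrent selectors $a,b$ and has no recurrent inner vertex. Discard an initial part of the walk so that it starts at a selector and avoids the inner vertices of $Q$. Let $v_1,v_2,\dots$ be the selectors it visits, in order and with repetition. The inner vertices of the segment from $v_j$ to $v_{j+1}$ are Boolean, and they lie on no other segment and not on $Q$.

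\proofstep{The system}
Give each visited selector $s$ the range $\{0\}\cup\{j:v_j=s\}\cup\{\infty\}$, with defaults $0$ and $\infty$. For $j\ge1$, let $j^-$ be the predecessor of $j$ in the range of $v_j$. Give each other selector two values, both of them defaults. Such a selector can serve as a Boolean variable in the clauses below, by moving it into the guard.

Let $\tau,\tau'$ be tests on the ends of a path with inner vertices $q_1,\dots,q_k$. To \emph{forbid} $(\tau,\tau')$ along the path is to include the formulae
\[
\tau\to q_1,\qquad q_i\to q_{i+1}\quad(1\le i<k),\qquad \tau'\to\lnot q_k,
\]
or $(\tau\wedge\tau')\to\False$ if $k=0$. Our system contains $(v_1=0)\to\False$. For each $j$, it forbids
\[
\bigl(v_j\ge j,\ \ v_{j+1}=(j+1)^-\bigr)
\]
along the $j$th segment. It also forbids $(a=\infty,\ b=\infty)$ along $Q$. Its dependency graph is a subgraph of $\Gamma$.

\proofstep{No model}
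In a model, $v_1\ge1$. Suppose that $v_i\ge i$ for all $i\le j$. The value $(j+1)^-$ is $0$ or the index of an earlier visit to $v_{j+1}$, so $v_{j+1}\ge(j+1)^-$. Equality is forbidden, and hence $v_{j+1}\ge j+1$. By induction, all recurrent selectors equal $\infty$. This is forbidden for $a$ and $b$.

\proofstep{Finite consistency}
Given a finite set $\Psi$ of the formulae, call a value \emph{allowed} if it is a default or is named in $\Psi$. Start all visited selectors at $0$, and mark the pair $(v_1,0)$. While some selector $s$ has a value $\alpha$ with $(s,\alpha)$ marked, move $s$ to its next allowed value. If it lands on a finite value $j$, mark the pair $(v_{j+1},(j+1)^-)$.

Each move uses a different mark, and the number of marks is at most one more than the number of landings on finite values. Only finitely many positive integers are allowed, so the process stops. The same count shows that at most one move lands on $\infty$.

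At the end, $v_1\ne0$, and $a$ and $b$ are not both $\infty$. If $j$ is allowed and $v_j\ge j$, then $v_j$ landed on $j$ at some point, so $v_{j+1}\ne(j+1)^-$. On $Q$, and on each segment whose index $j$ is allowed, give the inner variables the truth value of the first test. On every other segment the formula containing the first test is absent from $\Psi$, and we make the inner variables false. The result is a named model of $\Psi$.
\end{proof}

\section{Related Literature}\label{sec:lit}

\paragraph{Methodology.} The framework of descriptions and finite subsets is due to GKS, who rest it on the Compactness Theorem of G\"odel and Malcev. Compactness for constraint satisfaction over finite ranges is studied by \citet{RTW}. Selectors with infinite ranges fall outside both settings. Lemma~\ref{lem:regions} is an analogue of the theorem of \citet{KMP} that subspaces of end spaces of graphs are ultraparacompact, and the counting of minimal separators in its proof is a standard argument. We are not aware of an earlier version of Theorem~\ref{thm:main}.

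\paragraph{Matching theory.} Strategy-proofness in finite markets is due to \citet{DF} and \citet{Roth}, and with contracts to \citet{HM} and \citet{HK}. For infinite markets, \citet{Fleiner} proved existence and lattice results with well-ordered preferences. \citet{Jagadeesan} showed that the Lone Wolf Theorem fails, and proved strategy-proofness under local finiteness. GKS extended strategy-proofness to short lists, and \citet{Choi} extended their theorem to finite coalitions. These last two results are the case $L=\emptyset$ of Theorem~\ref{thm:trichotomy}(i).

Our proof of Theorem~\ref{thm:contracts} borrows two devices from GKS: replacing a misreport by a one-entry list, and enlarging the finite market by partners from the manipulated outcome. The use of successive truncations to constrain a stable mechanism goes back at least to \citet{Roth} and \citet{AB}. The manipulation in Section~\ref{sec:ladder} resembles those that \citet{HM} obtain when the law of aggregate demand fails. In our example every woman obeys that law, and the extra displaced man appears only in the limit.

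\section{Discussion}\label{sec:disc}

Infinite disjunctions do not by themselves prevent scaling. Well-ordered choices can be added to a description in any number, and the dependency graphs on which this is always sound are exactly those that separate any two of them by finitely many Boolean variables. As in GKS, the finite theorem enters only through its statement.

In marriage markets, long lists show that the existence of stable matchings is more robust than their incentive properties. Existence holds for all well-ordered lists. Three lists of order type $\omega+1$, held by two men and one woman, make stability incompatible with strategy-proofness, and no two agents with long lists are enough to do so.

\end{document}
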